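\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\Ef}{E_{\rm free}}
\newcommand{\Eb}{E_{\rm bind}}
\newcommand{\x}{{\bf x}}

\title{Binding and Melting of Baryons\\ in Large $N$ Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study baryons in ${\cal N}=4$ large $N$ gauge theory using the Born--Infeld energy of D5-branes of arbitrary shape. We show that $N$ quarks are truly bound if and only if their central charges are not all parallel. The baryon mass is at least a quarter of the constituent mass, and we determine it exactly for nearly uniform distributions of quarks on $S^5$. The value $k=5N/8$ is not the true threshold for binding $k<N$ quarks: uniformly distributed quarks are bound at $k=N/3$, and suitable distributions are bound for any $k/N>0$. The criterion for $N$ quarks also holds for W-bosons in the Higgs phase. At finite temperature there is a single melting point, which never exceeds that of the uniform distribution.
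\end{abstract}

\section{Introduction}

The AdS/CFT correspondence turns questions about strongly coupled gauge theories into questions about classical branes \cite{Maldacena}. In the ${\cal N}=4$ $SU(N)$ theory, a massive quark is a string running from the horizon of $AdS_5\times S^5$ to a probe D3-brane. The position of the probe on $S^5$ is the direction of the central charge of the quark. A baryon is a D5-brane wrapped on $S^5$ \cite{Witten,GO}.

The baryon mass is known in two extreme cases. Imamura \cite{Imamura1} used a round D5-brane without electric field, which is appropriate for quarks spread uniformly over $S^5$. He obtained $M_B=NM_q/4$, bound states of $k$ quarks above $k=5N/8$, and a melting temperature. Brandhuber et al.\ \cite{BISY} found the same threshold for external quarks. If instead all quarks sit at one point of $S^5$, there are supersymmetric solutions with zero binding energy \cite{Imamura2,CGS}, which saturate a BPS bound \cite{CGMV,GRST}. Later studies have mostly kept the brane rigid \cite{SS,GLPS}, or have imposed $SO(5)$ symmetry with strings at the poles, mainly in non-conformal backgrounds \cite{CGST,GI,GINT,SeoSin}. To our knowledge, it has remained open which distributions between the two extremes are bound, and whether the round brane is the ground state even in the uniform case.

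Our aim is to settle both questions, allowing any number of D5-branes of any shape and topology. For $N$ quarks of equal mass we prove
\begin{equation}
\tfrac14NM_q\leq M_B\leq NM_q ,
\label{main}
\end{equation}
where \emph{the first equality holds only for the uniform distribution, and the second only when all quarks are at the same point of $S^5$.} Every other distribution is therefore truly bound. We also obtain the exact mass near the uniform distribution, and we show that far fewer than $5N/8$ quarks can be bound. We then extend the binding criterion to the Higgs phase and to finite temperature.

As in the works above, strings and D5-branes are treated as classical probes. We consider static configurations with a purely electric worldvolume field. All our statements are derived within this approximation.

\section{Zero temperature}

The background is
\begin{equation}
ds^2=H^{-1/2}dx_\parallel^2+H^{1/2}d\x^2,\qquad H=\frac{r_0^4}{r^4},\qquad r_0^4=4\pi l_s^4g_{\rm str}N .
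\end{equation}
We write $\x=r\omega\in{\bf R}^6$, and $d\omega$ is the invariant measure on $S^5$ with total mass one. The tensions are $T_F=1/(2\pi l_s^2)$ and $T_{\rm D5}=1/[(2\pi)^5l_s^6g_{\rm str}]$. Energies are measured in units of $NT_F$, and string charge in units of $N$.

A set of $k=\nu N$ quarks with probes at $\x_i$ is described by the measure $\mu=N^{-1}\sum_i\delta_{\x_i}$. The energy of the free quarks and their central charge are
\begin{equation}
\Ef=\int r\,d\mu,\qquad {\bf Z}=\int\x\,d\mu .
\end{equation}
We call the quarks \emph{aligned} if all $\x_i$ lie on one ray from the origin, that is, if $|{\bf Z}|=\Ef$. At large $N$ we allow continuous distributions and continuous families of strings. This is harmless, since moving one endpoint by a distance $d$ costs at most the energy $d/N$ of a short string.

Let us first place all branes at the same spatial point of the gauge theory. The D5-branes form a finite collection $\Sigma$ of compact, piecewise smooth, oriented hypersurfaces in ${\bf R}^6$, with no boundary except at the horizon $r=0$. Let $\chi(\x)$ be the signed number of branes enclosing $\x$. It vanishes at large $r$ and drops by one when a brane is crossed along its unit normal $n$. The Born--Infeld Lagrangian with electric field ${\cal E}$ is $-h\sqrt{1-|{\cal E}|^2}\,d\Sigma$, where
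\begin{equation}
h=\frac{T_{\rm D5}H}{NT_F}=\frac1{4\pi^3r^4},
\end{equation}
and all lengths and areas are those of flat ${\bf R}^6$. The Legendre transformation gives
\begin{equation}
E=\int_\Sigma\sqrt{h^2+|D|^2}\,d\Sigma+\frac1N\,(\text{total length of the strings}),
\label{energy}
\end{equation}
where the displacement $D$ is tangent to $\Sigma$. For $SO(5)$ symmetric branes, the first term is the functional of \cite{Imamura2,CGS}.

Let $J$ be the sum of $D\,d\Sigma$ and the currents of the strings. The Chern--Simons coupling puts a charge $-\partial_nh\,d\Sigma$ on the branes. Since $-\nabla^2h=\delta_0$, the Gauss law reads
\begin{equation}
\dv(J-\chi\nabla h)=\nu\delta_0-\mu .
\label{gauss}
\end{equation}
We denote by $E_0$ the infimum of (\ref{energy}) for given $\mu$. For $k=N$ this is the baryon mass. The binding energy is $\Eb=\Ef-E_0\geq0$, and the quarks are \emph{truly bound} if it is positive.

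Our lower bounds use the method of calibrations \cite{HL,GPT}, without requiring supersymmetry. Take a function $\phi$ with $\phi(0)=0$ and a bounded vector field $W$ such that
\begin{gather}
\dv(hW)+\nabla h\cdot\nabla\phi=0\qquad(r>0),\label{C1}\\
|\nabla\phi|^2-(n\cdot\nabla\phi)^2+(n\cdot W)^2\leq1\qquad\text{for every unit vector }n .\label{C2}
\end{gather}
In polar coordinates, with $W_T$ the angular part of $W$, the first condition is
\begin{equation}
\partial_r(rW_r-4\phi)+\dv_{S^5}W_T=0 .
\label{C1polar}
\end{equation}
We allow $\partial_r\phi$ and $W_T$ to jump across a sphere $r=\text{const}$, provided $\phi$ and $W_r$ are continuous.

Because $D$ is tangent to $\Sigma$, (\ref{C2}) and the Schwarz inequality give $\sqrt{h^2+|D|^2}\geq D\cdot\nabla\phi+h\,n\cdot W$. Condition (\ref{C2}) also implies $|\nabla\phi|\leq1$, which bounds the length of each string. Using (\ref{gauss}) and the divergence theorem, we obtain
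\begin{align}
E&\geq\int\nabla\phi\cdot J+\int_\Sigma h\,n\cdot W\,d\Sigma\nonumber\\
&=\int\phi\,d\mu+\int\chi\,[\nabla h\cdot\nabla\phi+\dv(hW)]\,d^6x=\int\phi\,d\mu .
\label{calib}
\end{align}
There is no surface term at the horizon, since $hr^5\to0$. The bound also holds for configurations extended along $x_\parallel$, because projecting them onto ${\bf R}^6$ preserves (\ref{gauss}) and does not increase any length or area.

The choice $\phi=a\cdot\x$, $W=-a$, with $a$ a constant unit vector, reproduces the BPS bound of \cite{CGMV,GRST},
\begin{equation}
E_0\geq|{\bf Z}| .
\label{BPS}
\end{equation}
There is, however, a second solution, $\phi=r/4$, $W=\omega$. It satisfies (\ref{C1polar}), and the left side of (\ref{C2}) is $(1-n_r^2)/16+n_r^2\leq1$. Hence, for any number of quarks with any masses,
\begin{equation}
E_0\geq\tfrac14\Ef .
\label{quarter}
\end{equation}
The round brane of \cite{Imamura1} saturates this bound, so it is the global minimum for $N$ uniformly distributed quarks of equal mass.

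We next deform this calibration. Put all probes at $r=1$. For fields defined on $S^5$, the symbols $\nabla$, $\dv$ and $\Delta$ refer to the unit sphere. Let $f$ be a smooth function on $S^5$ with
\begin{equation}
\gamma\equiv\sqrt{1-|\nabla f|^2},\qquad \int(4f-\gamma)\,d\omega=0 ,
\label{norm}
\end{equation}
and define $b=f+\frac14$, $Y_1=\nabla\Delta^{-1}(4f-\gamma)$ and $Y_2=b\nabla f/\gamma-Y_1$. For $r\geq1$ we take $\phi=f$ and $W=\gamma\omega/r$. For $r\leq1$ we take
\begin{equation}
\begin{split}
\phi&=rf-\tfrac14r(1-r),\\
W_r&=\gamma-(1-r)(1-\dv Y_2),\qquad W_T=Y_1+(2r-1)Y_2 .
\end{split}
\end{equation}
Then $\phi$ and $W_r$ are continuous at $r=1$, and substitution shows that (\ref{C1polar}) holds in both regions. Outside the sphere, (\ref{C2}) follows from $|\nabla\phi|^2+|W|^2=r^{-2}$.

Inside the sphere, $\nabla\phi$ and $W$ are affine functions of $r$ along each ray. The left side of (\ref{C2}) is convex in $(\nabla\phi,W)$, so we need to check only the two ends of the ray. At $r=1$ we have $\nabla\phi=b\omega+\nabla f$ and $W=\gamma\omega+b\nabla f/\gamma$, and the left side of (\ref{C2}) equals
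\begin{equation}
1-(\gamma^2-b^2)\left[1-n_r^2+\frac{(n\cdot\nabla f)^2}{\gamma^2}\right].
\end{equation}
At $r=0$ it is at most $|\nabla\phi|^2+|W|^2$. Thus (\ref{C2}) holds if $|b|\leq\gamma$ and
\begin{equation}
(f-\tfrac14)^2+|\nabla f|^2+(\gamma-1+\dv Y_2)^2+|Y_1-Y_2|^2\leq1 .
\label{small}
\end{equation}
For $f=1/4$ we have $b=1/2$ and $\gamma=1$, and the left side of (\ref{small}) vanishes. Both conditions therefore hold for every $f$ obeying (\ref{norm}) that is close to $1/4$ in the $C^2$ norm, and for each such $f$ we have $E_0\geq\int f\,d\mu$.

Now let $\nu=1$. If $\mu$ is not uniform, there is a smooth function $\varphi$ with $\int\varphi\,d\omega=0$ and $\int\varphi\,d\mu>0$. Taking $f=\frac14+t\varphi+O(t^2)$ with small $t>0$, where the last term is the constant fixed by (\ref{norm}), we find $E_0>1/4$. This proves the statement about the first equality in (\ref{main}).

If $d\mu=\rho\,d\omega$, we choose $f$ to solve the equation of Born--Infeld electrostatics on $S^5$,
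\begin{equation}
\dv j=1-\rho,\qquad j=\frac{\nabla f}{4\gamma}.
\label{BI}
\end{equation}
Its linearization is the Laplacian. By the implicit function theorem, every smooth $\rho$ close enough to $1$ in a H\"older norm $C^{0,\alpha}$ gives a solution close to $1/4$ in $C^{2,\alpha}$. The round brane at $r=1$ with $D\,d\Sigma=j\,d\omega$ satisfies the Gauss law and has energy $\int\sqrt{1/16+|j|^2}\,d\omega=\int d\omega/(4\gamma)$. By (\ref{norm}) and (\ref{BI}), the lower bound has the same value:
\begin{equation}
\int f\rho\,d\omega=\int(f+\nabla f\cdot j)\,d\omega=\int\frac{d\omega}{4\gamma}.
\end{equation}
Consequently, \emph{for all these distributions the baryon mass is exactly}
\begin{equation}
\frac{M_B}{NM_q}=\int\frac{d\omega}{4\sqrt{1-|\nabla f|^2}}
=\frac14+2\sum_{\ell\geq1}\frac{\int\rho_\ell^2\,d\omega}{\ell(\ell+4)}+O\big((\rho-1)^4\big),
\label{exact}
\end{equation}
where $\rho_\ell$ is the component of $\rho$ in the spherical harmonics of degree $\ell$. The formula of \cite{Imamura1} is the case $\rho=1$.

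\section{Binding energy}

Aligned quarks are not truly bound, by (\ref{BPS}). We now prove the converse for $k=N$. The masses may be unequal, and we assume only that all probes lie at $r\geq m>0$. Let $\sigma$ be the distribution of their directions on $S^5$. It may be any probability measure, for example one supported on two points.

We construct a configuration with $E<\Ef$. Consider a brane $r=R(\omega)$ from which strings leave with a smooth density $\rho\geq0$, where $\int\rho\,d\omega=1$. We write its flux as $D\,d\Sigma=[Rj+(j\cdot\nabla R)\omega]\,d\omega$, with $j$ tangent to $S^5$. The Gauss law on the brane is then $\dv j=1-\rho$, and
\begin{align}
E_{\rm D5}&=\int\sqrt{\tfrac1{16}(R^2+|\nabla R|^2)+R^2|j|^2+(j\cdot\nabla R)^2}\;d\omega\nonumber\\
&\leq\frac14\int\sqrt{R^2+|\nabla R|^2}\,\sqrt{1+16|j|^2}\;d\omega .
\label{graph}
\end{align}
We define $u$, $v$ and $w$ by
\begin{equation}
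(3-\Delta)u=4\rho,\qquad \Delta v=4(1-\rho),\qquad w=v-u ,
\label{uvw}
\end{equation}
so that $u>0$ and $\Delta w=4-3u$. Our trial brane is
\begin{equation}
R=\epsilon\,u^{1/3},\qquad j=\tfrac14\nabla v .
\label{trial}
\end{equation}

Applying $\sqrt{XY}\leq(X+Y)/2$ to (\ref{graph}) gives
\begin{equation}
E_{\rm D5}\leq\frac{\epsilon}{24}\int u^{-2/3}\left(9u^2+|\nabla u|^2+1+|\nabla v|^2\right)d\omega .
\label{cost}
\end{equation}
Radial strings that start on the brane rather than at the horizon save the energy
\begin{equation}
\int R\rho\,d\omega=\frac\epsilon4\int u^{1/3}(3u-\Delta u)\,d\omega=\frac{\epsilon}{12}\int u^{-2/3}\left(9u^2+|\nabla u|^2\right)d\omega .
\label{gain}
\end{equation}
To compare (\ref{cost}) with (\ref{gain}), we introduce
\begin{equation}
F(u,p)=\frac{1+|p|^2}{u^{2/3}}+9u^{4/3}-24u^{1/3}.
\end{equation}
From $v=u+w$ and $\Delta w=4-3u$ we get the identity
\begin{equation}
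F(u,\nabla w)=u^{-2/3}\left(1+|\nabla v|^2-|\nabla u|^2-9u^2\right)-6\dv\big(u^{1/3}\nabla w\big).
\label{identity}
\end{equation}
Therefore
\begin{equation}
E_{\rm D5}-\int R\rho\,d\omega\leq\frac{\epsilon}{24}\,\Phi[\rho],\qquad
\Phi[\rho]\equiv\int F(u,\nabla w)\,d\omega .
\label{Phi}
\end{equation}
We will show that $\Phi$ vanishes for aligned quarks and is strictly convex. It is then negative for all other distributions.

For a unit source at $e\in S^5$, let $\theta$ be the angle from $e$ and put $\psi=\pi-\theta$. The solution of (\ref{uvw}) is
\begin{equation}
u_e=\frac{\psi-\sin\psi\cos\psi}{2\sin^3\psi},\qquad
u_e'=\frac{1-3u_e\cos\psi}{\sin\psi},\qquad
v_e'=\frac{3u_e-\cos\psi}{\sin\psi},
\label{green}
\end{equation}
where a prime denotes $d/d\psi$. Indeed, $(\sin^4\psi\,u_e')'=3u_e\sin^4\psi$ and $(\sin^4\psi\,v_e')'=4\sin^4\psi$. Both functions are regular at $\psi=0$, and both behave as $\pi/(2\theta^3)$ near $e$, which gives the source strength $4$ for the measure $d\omega=\frac8{3\pi}\sin^4\theta\,d\theta$. The surface $r=\epsilon u_e^{1/3}$ is the supersymmetric baryon of \cite{Imamura2,CGS}. Here we use it as a Green function.

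From (\ref{green}) we find
\begin{equation}
1+v_e'^2=u_e'^2+9u_e^2,\qquad w_e'=(3u_e-1)\cot\frac\psi2 .
\end{equation}
The first relation makes the first term on the right of (\ref{identity}) vanish. The second shows that $w_e'=O(\theta^{-2})$. Hence every term of $F(u_e,\nabla w_e)$ is integrable, and the surface term $\sin^4\theta\,u_e^{1/3}w_e'=O(\theta)$ tends to zero at $e$. We conclude that
\begin{equation}
\Phi[\delta_e]=0 .
\label{zero}
\end{equation}

Each term of $F$ is convex in $(u,p)$ for $u>0$. For $|p|^2/u^{2/3}$ this holds because $|p|^2/t$ is convex in $(t,p)$ and decreasing in $t$, while $t=u^{2/3}$ is concave. For the other terms it is clear. Moreover, $u$ and $\nabla w$ are the averages of $u_e$ and $\nabla w_e$ with the weight $\rho(e)$. We apply Jensen's inequality, keep the deficit of the term $9u^{4/3}$, and use (\ref{zero}). The result is
\begin{equation}
\Phi[\rho]\leq-9\,G[\rho],
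\label{jensen}
\end{equation}
where, for any probability measure $\sigma$,
\begin{equation}
G[\sigma]=\int u_e^{4/3}d\omega-\int u_\sigma^{4/3}d\omega,\qquad u_\sigma=\int u_e\,d\sigma(e).
\end{equation}
The first integral in $G$ is finite and independent of $e$. Since $u^{4/3}$ is strictly convex, $G[\sigma]\geq0$, with equality only if $u_e=u_{e'}$ for almost all pairs $e,e'$ drawn from $\sigma$. Thus $G[\sigma]>0$ unless the quarks are aligned.

It remains to connect the brane to the actual probes. For $0<\delta\leq1$, choose a smooth kernel $K(e,\omega)\geq0$ with unit integral. We take it to depend only on the angle between its arguments, to vanish for angles larger than $\delta$, and to be $O(\delta^{-5})$. The strings from probes in the direction $e$ are taken straight, with their ends spread over the brane according to $K(e,\omega)$. Then $\rho=K*\sigma$ is smooth and $u=K*u_\sigma$. Jensen's inequality gives $G[\rho]\geq G[\sigma]$.

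We also need the size of the brane. We have $u_e=O(\theta^{-3})$, and $\rho$ is $O(\delta^{-5})$ with unit integral. Splitting the integral for $u$ at $\theta=\delta$ gives $u=O(\delta^{-3})$. Hence
\begin{equation}
\max R\leq C\epsilon/\delta
\end{equation}
with a numerical constant $C$. If $\max R\leq m/2$, a string to a probe at radius $r$ has length at most
\begin{equation}
\sqrt{(r-R)^2+rR\delta^2}\leq r-R+R\delta^2 .
\end{equation}
Combining this with (\ref{Phi}) and (\ref{jensen}), we obtain
\begin{equation}
E-\Ef\leq\epsilon\left(-\tfrac38G[\sigma]+C\delta\right)\qquad\text{for }\ \epsilon\leq\frac{m\delta}{2C}.
\label{estimate}
\end{equation}
Since $G$ is bounded, we may enlarge $C$ so that $\delta=G[\sigma]/(8C)$ is always at most one. With this $\delta$ and the largest allowed $\epsilon$,
\begin{equation}
\Eb\geq\frac{m\,G[\sigma]^2}{64\,C^2}.
\label{binding}
\end{equation}
Therefore \emph{$N$ quarks are truly bound if and only if they are not aligned.} This completes the proof of (\ref{main}).

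\section{Fewer quarks}

For any $k$, the existence of a bound state depends only on the directions of the quarks. Suppose that some configuration has $E=\Ef-B$ with $B>0$ and probes at $r\leq1$. Shrink it by a factor $\varepsilon$ and prolong the strings radially. Since (\ref{energy}) is proportional to the scale, the result has $E=\Ef-\varepsilon B$. For small $\varepsilon$ the strings can be prolonged to any prescribed radii.

The same argument applies to external quarks placed within a spatial distance $L$ of the vertex. We move each string linearly to its spatial position while $r$ runs from $\varepsilon$ to $2\varepsilon$. The length element is $\sqrt{1+(r/r_0)^4|dx_\parallel/dr|^2}\,dr$, so the static potential obeys
\begin{equation}
V\leq-\varepsilon B+8\nu L^2\varepsilon^3/r_0^4 ,
\end{equation}
which is negative for small $\varepsilon$. Together with (\ref{BPS}), this shows that the potential of $N$ external quarks is negative exactly when they are not aligned. The examples below likewise apply to the setting of \cite{BISY}.

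Let $\nu_c[\sigma]$ be the infimum of the values $\nu=k/N$ at which quarks with angular distribution $\sigma$ are bound. They are bound for all $\nu>\nu_c$, since surplus quarks can remain free. In the configuration of the last section, we may replace a fraction $1-\nu$ of the strings by strings running to the horizon. This raises $E-\Ef$ by at most $2(1-\nu)\max R$. Hence $\nu_c<1$ for every distribution that is not aligned.

For the uniform distribution, the round brane gives $\nu_c\leq5/8$. A brane that touches the horizon does much better. Define
\begin{equation}
s(\theta)=\frac{2}{3\pi}\sin^4\theta,\qquad
A(\theta)=4\int_0^\theta s\,d\theta=\frac1\pi\left(\theta-\sin\theta\cos\theta-\tfrac23\sin^3\theta\cos\theta\right),
\end{equation}
so that $A(\theta)$ is the fraction of $S^5$ within the angle $\theta$ of the pole. Let $\Sigma$ be the boundary of the region $r<1$, $\theta<\theta_0$. It consists of a spherical cap and a cone. The cap has Chern--Simons charge $A_0=A(\theta_0)$, and the cone has none. If all strings end on the cap or its rim, the cone carries the radial flux $\nu-A_0$. With $q(\theta)$ the total flux through the latitude $\theta$ of the cap and $s_0=s(\theta_0)$,
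\begin{equation}
E_{\rm D5}=\int_0^{\theta_0}\sqrt{s^2+q^2}\,d\theta+\sqrt{s_0^2+(\nu-A_0)^2}.
\label{sector}
\end{equation}

Place the uniformly distributed probes at $r=m\gg1$. Strings with $\theta<\theta_0$ run radially to the cap, so that $q=(1-\nu)A$. The others run to the nearest point of the rim and have length $m-\cos(\theta-\theta_0)+O(1/m)$. With $c=\cos\theta_0$, the strings save the energy $\nu(A_0+I)+O(1/m)$, where
\begin{equation}
I=\int_{\theta_0}^\pi\cos(\theta-\theta_0)\,dA=\frac{32}{45\pi}\sin\theta_0\,(1+c)^2(2-c).
\end{equation}
For $\theta\leq\pi/2$ we have $A\cos\theta\leq4\int_0^\theta s\cos\theta\,d\theta=\frac45s\sin\theta$. Hence $d(A/s)/d\theta=4-4(A/s)\cot\theta$ is positive, and $A/s\leq A_0/s_0$ on the cap if $\theta_0\leq\pi/2$. Equation (\ref{sector}) then gives
\begin{equation}
E-\Ef\leq\frac{A_0}4\sqrt{1+\frac{(1-\nu)^2A_0^2}{s_0^2}}+\sqrt{s_0^2+(\nu-A_0)^2}-\nu(A_0+I)+O(1/m).
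\end{equation}
We take $\nu=1/3$ and $c=1/3$. Then $A_0=0.23251$, $s_0=0.16767$ and $I=0.63232$, so that
\begin{equation}
E-\Ef\leq0.0792+0.1957-0.2882+O(1/m)<0 .
\end{equation}
Thus \emph{uniformly distributed quarks are truly bound for all $k\geq N/3$.}

For other distributions the threshold can be arbitrarily small. Put the probes uniformly on the rim itself, so that $q=A$, and choose $\pi\nu=\theta_0-\sin\theta_0\cos\theta_0$ as for the supersymmetric tubes of \cite{CGS}. Then $\nu-A_0=\frac2{3\pi}\sin^3\theta_0\cos\theta_0$, and the cone has energy $\frac2{3\pi}\sin^3\theta_0$. Since $\Ef=\nu$,
\begin{equation}
\Ef-E=\int_0^{\theta_0}\left[\frac2\pi\sin^2\theta\,(1-\cos\theta)-\sqrt{s^2+A^2}\right]d\theta
=\frac{\theta_0^5}{15\pi}+O(\theta_0^7).
\end{equation}
This is positive for small $\theta_0$, and $\nu\to0$ as $\theta_0\to0$. Therefore \emph{truly bound states exist for every $k/N>0$.} Baryons with small $k$ were previously found in backgrounds with a gauge condensate \cite{GI,GINT}. Here they occur in the conformal theory.

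\section{Higgs phase}

So far the D3-branes on which the quarks end have been probes. We now let the unbroken gauge group be $SU(N)\times\prod_aSU(N_a)$, with the first stack at the origin and the others at $\x_a$. All ranks may be of the same order. The background is the multi-center solution, for which
\begin{equation}
h=h_0+h_1,\qquad h_0=\frac1{4\pi^3r^4},\qquad h_1=\sum_a\frac{N_a/N}{4\pi^3|\x-\x_a|^4}.
\end{equation}
For $k_a$ W-bosons in the representation $(N,\overline{N}_a)$, equations (\ref{energy}) and (\ref{gauss}) hold with $\mu=\sum_a(k_a/N)\delta_{\x_a}$. The term $\chi\nabla h$ accounts for the strings created when a D5-brane crosses any of the stacks.

The pair $\phi=a\cdot\x$, $W=-a$ satisfies (\ref{C1}) for every $h$, so (\ref{BPS}) remains valid. If there are only two stacks, the W-bosons are necessarily aligned. The bound states proposed in \cite{Imamura1} for $SU(N_1)\times SU(N_2)$ are therefore at most marginal, as supersymmetry requires.

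With three or more stacks, the W-bosons need not be aligned. Suppose that they are not, and that $\sum_ak_a=N$. We use the brane (\ref{trial}) with $\delta=G[\sigma]/(8C)$ and let $\epsilon$ tend to zero. The energy of the strings does not depend on $h$. Near the origin $h_1$ is smooth and harmonic, so it adds $O(\epsilon^5)$ to the energy of the brane. It also induces a bounded charge density $-\partial_nh_1$ with zero integral over $\Sigma$. We restore the Gauss law by adding a field of order $\epsilon$ to $D$, at a cost $O(\epsilon^6)$. By (\ref{estimate}),
\begin{equation}
E-\Ef\leq-\tfrac14G[\sigma]\,\epsilon+O(\epsilon^5),
\end{equation}
which is negative for small $\epsilon$. Hence \emph{$N$ W-bosons leaving the $SU(N)$ stack are truly bound if and only if they are not aligned}, with the backreaction of all D3-branes included.

\section{Finite temperature}

We return to a single stack and put all probes at $r=r_p$. At temperature $T$ the background is
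\begin{equation}
ds^2=-\frac{g^2}{r_0^2}dt^2+\frac{r^2}{r_0^2}\sum_{i=1}^3dx_i^2+r_0^2\left(\frac{dr^2}{g^2}+d\Omega_5^2\right),\qquad
g=\sqrt{r^2-\frac{r_h^4}{r^2}},
\end{equation}
with $r_h=\pi r_0^2T$. The free energy, which we again call $E$, is given by (\ref{energy}) with the metric $dr^2+g^2d\Omega_5^2$ and with $h=1/(4\pi^3g^4)$. We put $y=r-r_h$, so that $\Ef=\nu y_p$. For every $\phi$ that vanishes at the horizon, the Gauss law gives
\begin{equation}
\int\nabla\phi\cdot J=\int\phi\,d\mu-\int\chi\,\partial_y\phi\,dy\,d\omega .
\end{equation}
This relation does not involve $g$.

It is convenient to refer the normal, the area element $d\Sigma_0$ and the current components $J_y$, $J_T$ to the product metric $dy^2+d\Omega_5^2$, with the volume of $S^5$ normalized to one. Then
\begin{equation}
E_{\rm D5}=\int\sqrt{\tfrac1{16}\left(g^2n_y^2+|n_T|^2\right)+J_y^2+g^2|J_T|^2}\;d\Sigma_0 .
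\end{equation}
For a fixed configuration, this expression and the lengths of the strings are non-decreasing in $g$. Furthermore,
\begin{equation}
\left(\frac{dg}{dr}\right)^2=\frac{(1+r_h^4/r^4)^2}{1-r_h^4/r^4}
\end{equation}
decreases with $r$. Thus $g$ is a concave function of $y$ that vanishes at $y=0$. The ratio $g/y$ depends only on $y/r_h$, and it decreases from infinity to one. It follows that $g$ increases with $T$ at fixed $y$.

Now take any configuration, keep it fixed in the coordinates $(y,\omega)$, and lower the temperature. Its free energy does not increase. Prolonging the strings radially to $r_p$ then adds the same amount to $E$ and to $\Ef$. Hence \emph{$\Eb$ is a non-increasing function of $T$.} There is therefore a single critical temperature $T_c$, with the quarks bound below it and unbound above it.

In particular, aligned quarks are never truly bound, whatever the shape of the branes. This agrees with the absence of $SO(5)$ symmetric solutions noted in \cite{GINT,SeoSin}. For $N$ quarks that are not aligned, the configuration of Section 3 stays a finite distance away from $r=0$. It is thus admissible for small $r_h$. Since $g\leq r$, its free energy does not exceed its energy at $T=0$, while $\Ef$ decreases only by $r_h$. Hence \emph{$T_c>0$ for $N$ quarks exactly when they are not aligned.}

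Finally, we bound $T_c$ from above. The argument leading to (\ref{calib}) applies with $\phi=0$ at the horizon and with (\ref{C1polar}) replaced by
\begin{equation}
\partial_r(gW_r-4\phi)+\dv_{S^5}W_T=0 .
\end{equation}
This equation is solved by
\begin{equation}
\phi=\min\left(y,\frac g4\right),\qquad W_r=\frac{4\phi}{g},\qquad W_T=0 .
\end{equation}
Clearly $|W_r|\leq1$. Where $\phi=g/4$, concavity gives $0<dg/dy\leq g/y\leq4$, so $|\partial_r\phi|\leq1$ everywhere. Condition (\ref{C2}) is therefore satisfied, and
\begin{equation}
E_0\geq\nu\,\min\left(y_p,\ \tfrac14g(r_p)\right).
\label{thermal}
\end{equation}
The two entries are equal when $z=r_p/r_h$ solves $15z^3-17z^2-z-1=0$, that is, at $z_*\simeq1.231$. For $z\leq z_*$, the right side of (\ref{thermal}) is $\Ef$. Therefore, for every number of quarks and every distribution,
\begin{equation}
T_c\leq T_*=\frac{r_p}{\pi r_0^2z_*}.
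\end{equation}
For $N$ uniformly distributed quarks, (\ref{thermal}) is saturated by the round brane when $T<T_*$ and by free strings when $T>T_*$. The critical temperature obtained in \cite{Imamura1} by comparing these two configurations is thus exact for the uniform distribution, and no other distribution remains bound above it.

\section{Conclusion and Discussion}

We have determined when $N$ quarks form a truly bound baryon in the Born--Infeld description. They do so in every case in which the BPS bound allows it. The same criterion holds for external quarks, for W-bosons in the Higgs phase, and at sufficiently low temperature. The mass $NM_q/4$ and the temperature $T_*$ of the round brane are sharp bounds on all configurations. In contrast, the threshold $5N/8$ reflects the restriction to a round brane.

The criterion has a simple counterpart at weak coupling. Gluon and scalar exchange between two quarks in the antisymmetric channel gives an attraction proportional to $1-e_i\cdot e_j$, where $e_i$ and $e_j$ are their directions on $S^5$. This attraction vanishes only for aligned quarks. At strong coupling the corresponding role is played by the convexity of $\Phi$, which follows from superposing supersymmetric branes linearly in the variable $R^3$.

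Some questions remain open. Away from the range of validity of (\ref{exact}), we have in general only bounds on the mass, and we have not constructed the brane of least energy. For the uniform distribution we have shown that $\nu_c\leq1/3$, but we have not found the exact value. The calibration (\ref{calib}) does not use the fact that $\chi$ is an integer, and a lower bound on this threshold would presumably have to do so.

\end{document}
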